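\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1}\ \ }{\hfill$\Box$\par\medskip}
\def\ov{\overline}
\def\bx{{\ov x}}
\def\by{{\ov y}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\cH{{\cal H}}
\def\cV{{\cal V}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\wgt{{\rm wgt}}

\begin{document}

\title{Bijective proofs of shifted tableau identities\\ for the orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and King proved bijectively that generating functions of primed shifted tableaux factorise as a deformed Weyl denominator times a character of $gl(n)$ or $sp(2n)$. We prove such a factorisation, again bijectively and in two alphabets, for every irreducible character of $so(2n+1)$ and $so(2n)$, spin characters included. It specialises to a Tokuyama formula for these algebras in which every coefficient has the form $t^a(1+t)^b$. Factorial and alternating sign matrix versions follow. We also settle the non-metaplectic case of the type $D$ conjecture of Chinta and Gunnells. It fails as stated for $so(10)$, and it holds in every rank once its notion of strictness is amended.
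\end{abstract}

\section{Introduction}

Let $\chi_\Lambda$ be the irreducible character of highest weight $\Lambda$ of a reductive Lie algebra, and let $\rho$ be half the sum of the positive roots $\gamma$. The product
\begin{equation}
Z_{\Lambda+\rho}=\z^\rho\prod_{\gamma>0}(1+t\,\z^{-\gamma})\ \chi_\Lambda(\z)
\label{Z}
\end{equation}
is Weyl's numerator when $t=-1$. When $t=-1/q$ it is the Casselman--Shalika value of a spherical Whittaker function. For $gl(n)$, Tokuyama~\cite{T} found an expansion
\begin{equation}
Z_{\Lambda+\rho}=\sum_S t^{a(S)}(1+t)^{b(S)}\,\z^{\wgt(S)}
\label{Tok}
\end{equation}
over strict Gelfand--Tsetlin patterns with top row $\Lambda+\rho$, or equivalently over shifted tableaux. Hamel and King~\cite{HK02} found one for $sp(2n)$. In~\cite{HK07} they refined both results by means of a second alphabet. Writing $\bx=x^{-1}$, they showed bijectively that primed shifted tableaux of shape $\lambda+(n,\ldots,1)$ generate
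\begin{equation}
s_\lambda(\x)\prod_{1\le i\le j\le n}(x_i+y_j)
\qquad\hbox{and}\qquad
sp_\lambda(\x)\prod_{1\le i\le j\le n}(x_i+\bx_i+y_j+\by_j).
\label{HK}
\end{equation}
(Their further symplectic parameter is recovered by rescaling the variables.)

Less is known for the orthogonal algebras. The half-turn models of Brubaker and Schultz~\cite{BS} and of Hamel and King~\cite{HK14} extend denominator formulae of Okada~\cite{O}, but they deform the character as well as the denominator. Factorial identities appear in~\cite{HK16,FK}, and an ice model based on Sundaram's tableaux appears in~\cite{A}. The odd orthogonal identity of~\cite{HK16} keeps the symplectic product of (\ref{HK}). Friedberg and Zhang~\cite{FZ} expanded (\ref{Z}) itself for $so(2n+1)$, as a signed sum over certain symplectic patterns. For $so(2n)$, Chinta and Gunnells~\cite{CG} conjectured a signed expansion over Littelmann patterns, and we know of no proved analogue of (\ref{Tok}). There are also expansions of a different kind for arbitrary root systems~\cite{KL,Le}, and a formula for $G_2$~\cite{FGG,D}.

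Our first main result covers every dominant weight of types $B$, $C$ and $D$. These weights fall into five families $G=C,B,B^s,D^s,D$, where the superscript marks the spin weights. The tableaux differ from those of~\cite{HK07} chiefly in that each tableau chooses, for each $k$, whether $\ov k$ precedes $k$ or follows it. Their generating function $P^G_\mu$ and the character $\chi^G_\lambda$ are defined in Section~\ref{back}.

\begin{Proposition}\label{main}
Let $\lambda$ be a partition with at most $n$ parts and let $\mu=\lambda+(n,\ldots,1)$. For each family $G$,
\begin{equation}
P^G_\mu(\x/\y)=\chi^G_\lambda(\x)\ \prod_{k=1}^n c(x_k,y_k)\prod_{1\le i<j\le n}(x_i+\bx_i+y_j+\by_j),
\label{maineq}
\end{equation}
where $c(x,y)$ is $(xy)^{1/2}+(xy)^{-1/2}$ for $sp(2n)$, $y^{1/2}+y^{-1/2}$ for $so(2n+1)$, and $1$ for $so(2n)$.
\end{Proposition}

The proof is bijective. The case $G=C$ is equivalent to the symplectic identity (\ref{HK}), and the other four cases give the orthogonal form of Tokuyama's formula.

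\begin{Proposition}\label{tok}
For every dominant integral weight $\Lambda$ of $so(2n+1)$ or $so(2n)$, the expansion (\ref{Tok}) holds with $S$ ranging over the unprimed oriented tableaux of Section~\ref{cor}. These tableaux map, preserving weight, to the patterns that index a weight basis of highest weight $\Lambda+\rho$. The map is injective if $\Lambda+\rho\notin{\mathbb Z}^n$, and is at most $2^n$-to-one otherwise.
\end{Proposition}

The conjecture of Chinta and Gunnells involves a metaplectic degree, and in degree one it is a formula for (\ref{Z}). They tested it for $so(6)$ and $so(8)$.

\begin{Proposition}\label{cg}
The conjecture stated in~\cite{CG} is false for $so(10)$ in degree one. With the amendment of Section~\ref{litt}, it is true in degree one for every $so(2n)$ and every $\Lambda$.
\end{Proposition}

We do not obtain (\ref{Tok}) for the exceptional algebras, and we prove nothing about metaplectic degrees greater than one.

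Section~\ref{back} defines the tableaux, characters and patterns. Section~\ref{bij} constructs the bijection for four of the families. Section~\ref{bijD} treats the fifth, and then derives Propositions~\ref{main} and~\ref{tok} and a factorial extension. Sections~\ref{asm} and~\ref{litt} make the connections with alternating sign matrices and with Littelmann patterns.

\section{Background}\label{back}

\subsection{Oriented tableaux}

Suppose that an alphabet of primed and unprimed letters is totally ordered. A {\em filling} of a diagram has weakly increasing rows and columns, no unprimed letter twice in a column, and no primed letter twice in a row.

The letters of {\em level} $k$ are $k,k',\ov k,\ov k'$, with weights $x_k,y_k,\bx_k,\by_k$. Lower levels precede higher ones. Within level $k$ the order depends on an {\em orientation} $\epsilon_k=\pm$:
\[
\ov k'<\ov k<k'<k\quad(\epsilon_k=+),\qquad\qquad k'<k<\ov k'<\ov k\quad(\epsilon_k=-).
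\]
The boxes holding the two smaller letters form the {\em first layer} of the level, and those holding the two larger letters form its {\em second layer}.

An {\em oriented tableau} of shape $\mu$ is a choice of $\epsilon_1,\ldots,\epsilon_n$ together with a filling of the shifted diagram $\{(i,j):i\le j<i+\mu_i\}$ whose $k$th diagonal entry is $k$ or $\ov k$. Entries off the diagonal carry the weights above. The $k$th diagonal entry has weight $\omega^\dn_{\epsilon_k}(x_k,y_k)$ if it lies in the first layer, and $\omega^\up_{\epsilon_k}(x_k,y_k)$ if it lies in the second:
\begin{equation}
\begin{array}{c|cccc}
G&\omega^\up_+&\omega^\dn_+&\omega^\up_-&\omega^\dn_-\\ \hline
C&(xy)^{1/2}&(xy)^{-1/2}&0&0\\
B&0&y^{-1/2}&0&y^{1/2}\\
B^s&x^{1/2}(y^{1/2}+y^{-1/2})&(xy)^{-1/2}&0&x^{-1/2}y^{1/2}\\
D^s&x^{1/2}&0&\sigma x^{-1/2}&0\\
D&1&0&\sigma&0
\end{array}
\label{omega}
\end{equation}
Here $\sigma$ is a symbol with $\sigma^2=1$. A zero forbids the configuration. Where the table has two monomials, the choice of one is part of the tableau. For $G=D$ only, we add one condition:
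\begin{quote}
(D) if the entry in box $(k-1,k)$ has level $k$, then it is the least letter of that level.
\end{quote}
The set of these tableaux is ${\cal OT}^\mu_G$, and $P^G_\mu(\x/\y)$ is the sum of their weights.

For $G=C$, allow primes on the diagonal and give all entries their ordinary weights. This multiplies $P^C_\mu$ by $\prod_k\big((x_k\by_k)^{1/2}+(\bx_ky_k)^{1/2}\big)$, and turns (\ref{maineq}) into the symplectic identity (\ref{HK}).

\subsection{Characters}

Throughout, $X=x+\bx$ and $Y=y+\by$. The five families have the following data.
\[
\begin{array}{c|ccccc}
G&\hbox{algebra}&\Lambda&s&\tau&c_0(x)\\ \hline
C&sp(2n)&\lambda&1&-1&x-\bx\\
B&so(2n+1)&\lambda&1/2&-1&x^{1/2}-x^{-1/2}\\
B^s&so(2n+1)&\lambda+(\frac12,\ldots,\frac12)&1&-1&x^{1/2}-x^{-1/2}\\
D^s&so(2n)&\lambda+(\frac12,\ldots,\frac12)&1/2&\sigma&1\\
D&so(2n)&\lambda&0&\sigma&1
\end{array}
\]
In the first three cases put $\chi^G_\lambda=\chi_\Lambda$. In the last two put $\chi^G_\lambda=\chi_\Lambda+\sigma\chi_{\Lambda^*}$, where $\Lambda^*$ is $\Lambda$ with its last coordinate negated. Thus (\ref{maineq}) gives $\chi_\Lambda$ and $\chi_{\Lambda^*}$ separately, according to the parity of the number of negative orientations. The coordinates of $\Lambda+\rho$ are $\mu_i-1+s$, so Weyl's character formula reads
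\begin{equation}
\chi^G_\lambda(\x)\prod_k c_0(x_k)\prod_{i<j}(X_i-X_j)=\det\big(\psi_{\mu_i}(x_j)\big),
\qquad \psi_p(x)=x^{p-1+s}+\tau\,\bx^{\,p-1+s}.
\label{weyl}
\end{equation}

\subsection{Patterns}

A sum of monomials will stand for a weighted set with one element for each term. Sums are disjoint unions, products are Cartesian products, and $\cong$ denotes an explicit weight preserving bijection. Two expressions for a polynomial without repeated monomials are related by exactly one such bijection. Let $[r]_x=x^{r-1}+x^{r-3}+\cdots+x^{1-r}$, which is empty for $r\le0$.

Partitions are written with a fixed number of parts, zeros included. A partition is {\em null} if its last part is $0$; the empty partition is not null. Let $\alpha$ and $\nu$ have $k-1$ parts, let $\lambda$ have $k$ parts, and put $\nu_0=\infty$. Define
\[
\cH(\nu,\lambda)=\prod_{i=1}^{k-1}\big[\min(\lambda_i,\nu_{i-1})-\max(\lambda_{i+1},\nu_i)+1\big]_x,
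\qquad u(\nu,\lambda)=\min(\lambda_k,\nu_{k-1}).
\]
Let $h_j$ count the indices $i$ with $\alpha_i=\nu_i=j$. If $|\alpha_i-\nu_i|\le1$ for all $i$, define
\[
\cV(\alpha,\nu)=\prod_{j\ge1}[h_j+1]_y,\qquad h(\alpha,\nu)=h_0.
\]
Otherwise $\cV(\alpha,\nu)$ is empty. Finally put $H(\nu,\lambda)=\cH(\nu,\lambda)f$ and $V(\alpha,\nu)=\cV(\alpha,\nu)g$, where
\begin{equation}
\begin{array}{c|cc}
G&f&g\\ \hline
C&[u+1]_x&[h+1]_y\\
B&[u+1]_x+[u]_x&y^{h+1/2}+\by^{\,h+1/2}\\
B^s&(x^{1/2}+x^{-1/2})[u+1]_x&(y^{1/2}+y^{-1/2})[h+1]_y\\
D^s&x^{u+1/2}+\sigma\bx^{\,u+1/2}&[h+1]_y+\sigma[h]_y\\
D,\ \nu\hbox{ not null}&x^u+\sigma\bx^{\,u}&1\\
D,\ \nu\hbox{ null}&1&\by^{\,h}+\sigma y^h
\end{array}
\label{fg}
\end{equation}
We multiply $H=H(x)$ and $V=V(y)$ as matrices. The set ${\cal GT}^\lambda_G$ of {\em patterns} is the $(\emptyset,\lambda)$ entry of $H(x_1)\cdots H(x_n)$.

These are the classical symplectic and orthogonal patterns, with their intermediate rows recorded by the factors $[r]_x$. That they generate $\chi^G_\lambda$ is well known, and will be reproved in Section~\ref{cor}. Our orientations are modelled on the signs in Proctor's weighting of orthogonal patterns~\cite{P}.

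Let ${\cal PD}_G$ be the set of staircases in which box $(i,j)$, for $1\le i<j\le n$, holds one of $i,\ov i,j',\ov j'$, and box $(k,k)$ holds a monomial of $c(x_k,y_k)$. This set generates the factor that multiplies $\chi^G_\lambda$ in (\ref{maineq}).

\section{The $sp(2n)$, $so(2n+1)$ and spin bijections}\label{bij}

\subsection{Main Result}

\begin{Theorem}\label{thm1}
For $G=C,B,B^s,D^s$ there is an explicit weight preserving bijection
\[
{\cal OT}^\mu_G\ \cong\ {\cal PD}_G\times{\cal GT}^\lambda_G .
\]
\end{Theorem}

As in~\cite{HK07}, the primed letters are moved inwards past the unprimed ones. The only move needed is the following case of tableau switching~\cite{BSS}.

\begin{Lemma}\label{switch}
Let a primed letter and an unprimed letter be adjacent in an ordered alphabet. The fillings of a skew diagram for this order correspond bijectively to those for the order with these two letters interchanged. The bijection preserves weight and moves no other letter.
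\end{Lemma}

\begin{Proof}
The two letters occupy a skew diagram without a $2\times2$ block. In either order, a connected component with $r$ rows has exactly two fillings, one with $r-1$ primed entries and one with $r$. Match the fillings that have the same number.
\end{Proof}

The letters of level at most $k$ in an oriented tableau fill a shifted diagram with exactly $k$ rows. Let the shapes for $k-1$ and $k$ be $\alpha+(k-1,\ldots,1)$ and $\lambda+(k,\ldots,1)$. After subtracting $k$ from the column numbers, level $k$ fills the skew diagram
\[
\Theta=\{(i,j):1\le i\le k,\ \alpha_i\le j\le\lambda_i\},\qquad\alpha_k=0 .
\]
Its {\em corner} is the box $(k,0)$. If some $\alpha_i>\lambda_i+1$, there are no fillings.

We name the four letters by their weights. Let $K^\up$ and $K^\dn$ be the sets of fillings of $\Theta$, for the order $\by<\bx<y<x$, with corner $x$ and $\bx$ respectively. In these two sets the corner is not weighted. For a function $\beta(u,h)$ whose values are weighted sets, put
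\begin{align*}
VH[\beta]&=\sum_\nu\cV(\alpha,\nu)\,\cH(\nu,\lambda)\,\beta\big(u(\nu,\lambda),h(\alpha,\nu)\big),\\
HV[\beta]&=\sum_\eta\cH(\alpha,\eta)\,\cV(\eta,\lambda)\,\beta\big(u(\alpha,\eta),h(\eta,\lambda)\big),
\end{align*}
where $\nu$ and $\eta$ are partitions with $k-1$ and $k$ parts. If $h>0$ then the intermediate partition is null, so $uh=0$ in every term.

\begin{Lemma}\label{key}
Let $\beta^\up=x^u[h+1]_y+\bx\,[h]_y$ and $\beta^\dn=\by^{\,h}[u+1]_x+y\,[u]_x$. Then
\[
\begin{array}{ll}
{\rm(i)}\ \ K^\up\cong VH[\beta^\up],\qquad&{\rm(iii)}\ \ (X+Y)K^\up\cong HV[\beta^\up],\\[2pt]
{\rm(ii)}\ K^\dn\cong VH[\beta^\dn],&{\rm(iv)}\ \ (X+Y)K^\dn\cong HV[\beta^\dn].
\end{array}
\]
\end{Lemma}

\begin{Proof}
We first describe fillings by two letters. In both descriptions the sequences are weakly decreasing and may have negative entries.

(H) Let row $i<k$ occupy the columns $\nu_i<j\le\lambda_i$, and let row $k$ occupy $e<j\le\lambda_k$, where $e\le u=u(\nu,\lambda)$. A filling by $\bx<x$ is determined by the columns $\kappa_i$ at which the $\bx$s end. The conditions are $e\le\kappa_k\le u$ and
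\[
\max(\lambda_{i+1},\nu_i)\le\kappa_i\le\min(\lambda_i,\nu_{i-1})\qquad(i<k).
\]
The exponent of $x$ is the sum of the endpoints of these $k$ intervals minus $2\sum\kappa_i$. Hence the fillings form $\cH(\nu,\lambda)[u-e+1]_x$. Those with no $\bx$ in row $k$ form $\cH(\nu,\lambda)x^{u-e}$.

(V) Let row $i$ occupy the columns $\alpha_i\le j\le\nu_i$. In a filling by $\by<y$ every row has at most two boxes, and a row with two boxes reads $\by\,y$. The $h_j$ one-box rows in column $j$ are consecutive. They lie below the forced $\by$s of that column and above its forced $y$s. Hence the fillings form $\prod_j[h_j+1]_y$.

(i) Switch to the order $\by<y<\bx<x$. Row $k$ consists of $x$s. For $i<k$ let the primed letters of row $i$ end in column $\nu_i\ge\alpha_i-1$. By (V), and by (H) with $e=-1$, the fillings for which $\nu$ is a partition give $VH[x^u[h+1]_y]$. The only other possibility is $\nu_{k-1}=-1$ with $\alpha_{k-1}=0$, because $\cH\ne\emptyset$ forces $\nu_{k-2}\ge\lambda_k\ge0$. In that case $u=-1$. Replace $\nu_{k-1}$ by $0$. This leaves $\cV$ and $\cH$ unchanged and increases $h$ by one, so these fillings give $VH[\bx\,[h]_y]$.

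(ii) Priming the corner identifies $K^\dn$ with the fillings whose corner is $\by$. Switch to $\by<y<\bx<x$ and define $\nu$ as before. Column $0$ consists of $\by$s, so $\nu$ is a partition. If row $k$ contains no $y$, then (V) and (H) with $e=0$ give $VH[\by^{\,h}[u+1]_x]$. Otherwise row $k$ begins $\by\,y$. This requires $u\ge1$, hence $h=0$, and (H) with $e=1$ gives $VH[y\,[u]_x]$.

(iii) Add the boxes $(k,-2)$ and $(k,-1)$ to $\Theta$, and consider the fillings with no $\bx$ in row $k$. In the order $\bx<\by<y<x$ the corner is $x$, and the new boxes hold $xx$, $\by x$, $yx$ or $\by y$ independently of the rest. Remove them and switch $\bx$ with $\by$. This identifies our set with $x^2(X+Y)K^\up$.

Alternatively, switch $x$ with $y$ and then with $\by$, to reach the order $\bx<x<\by<y$. No $\bx$ moves. Let the unprimed letters of row $i$ end in column $\eta_i-1$. Then $|\eta_i-\lambda_i|\le1$, and only $\eta_k$ can be negative. Apply (V), and apply (H) with the columns shifted by one and $e=-2$. Partitions $\eta$ give $x^2HV[x^u[h+1]_y]$. The case $\eta_k=-1$ gives $x^2HV[\bx\,[h]_y]$, exactly as in (i).

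(iv) Add the boxes $(k+1,0)$ and $(k+2,0)$ to $\Theta$, and consider the fillings with no $y$ in column $0$. In the order $\by<\bx<x<y$ the corner is $\by$, and the new boxes hold $\by\,\by$, $\by\,\bx$, $\by x$ or $\bx x$. Remove them and switch $x$ with $y$. This identifies our set with $\by^{\,2}(X+Y)K^\dn$.

Alternatively, switch $\by$ with $\bx$ and then with $x$, to reach $\bx<x<\by<y$. No $y$ moves. Define $\eta_1,\ldots,\eta_k$ as in (iii); they now form a partition. If box $(k+1,0)$ is primed, then (V) and (H) with $e=0$ give $HV[\by^{\,h+2}[u+1]_x]$. If it is not, the whole of column $0$ reads $\bx,x,\by$. Then $u\ge1$ and $h=0$, and (H) with $e=1$ gives $HV[\by\,[u]_x]$. The union is $\by^{\,2}HV[\beta^\dn]$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thm1}]
Let a bar denote the substitution $(x,y)\mapsto(\bx,\by)$. It reverses the orientation of a level and fixes $\cH$ and $\cV$. The possibilities for one level form the set
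\[
K=\omega^\up_+K^\up+\omega^\dn_+K^\dn+\omega^\up_-\ov{K^\up}+\omega^\dn_-\ov{K^\dn},
\]
and ${\cal OT}^\mu_G$ is the $(\emptyset,\lambda)$ entry of $K(x_1,y_1)\cdots K(x_n,y_n)$. Let $\beta$ be the same combination of $\beta^\up$, $\beta^\dn$ and their bars. Lemma~\ref{key} gives $K\cong VH[\beta]$ and $(X+Y)K\cong HV[\beta]$.

Compare (\ref{omega}) with (\ref{fg}), first for $h=0$ and then for $u=0$, using $[u+1]_x=x^u+\bx[u]_x$ and $[h+1]_y=\by^{\,h}+y[h]_y$. The result is
\[
\beta=fg\quad(G=B,B^s,D^s),\qquad\qquad\beta=c\,fg\quad(G=C).
\]
These products have no repeated monomials. For $G=B,B^s,D^s$ we therefore have
\begin{equation}
K\cong VH,\qquad\qquad HV\cong(X+Y)\,VH .
\label{comm}
\end{equation}

For $G=C$ the first relation becomes $K\cong c\,VH$, and the second still holds. Indeed, by (H) and (V), $HV$ is the set of all fillings of $\Theta$ in the order $\bx<x<\by<y$, with the corner weighted. Switching to $\by<\bx<y<x$ turns this set into
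\[
(x+y)K^\up+(\bx+\by)K^\dn=\big((x\by)^{1/2}+(\bx y)^{1/2}\big)K\cong(X+Y)\,VH .
\]

Now replace each $K(x_k,y_k)$ by $V(y_k)H(x_k)$. For $j=2,\ldots,n$ in turn, move $V(y_j)$ to the left past $H(x_{j-1}),\ldots,H(x_1)$. Passing $H(x_i)$ produces one term of $X_i+Y_j$, which we record in box $(i,j)$ of the staircase. At the far left $V(y_j)$ has become the scalar $V(\emptyset,\emptyset)$. This is $c(x_j,y_j)$ unless $G=C$, in which case it is $1$ and the factor $c$ has already appeared. What remains is an element of ${\cal GT}^\lambda_G$, and every step is reversible.
\end{Proof}

\subsection{Example}

Take $G=B$, $\lambda=(1,0)$ and $\epsilon=(+,+)$, with the tableau
\[
\begin{array}{ccc}\ov1&1'&2\\ &\ov2\end{array}
\qquad\hbox{of weight}\qquad y_1^{1/2}\,x_2\,y_2^{-1/2}.
\]
Level $1$ becomes the element $y_1^{1/2}$ of $V(\emptyset,\emptyset)$ and the element $1$ of $H(\emptyset,(1))=x_1+1+\bx_1$. Level $2$ becomes $y_2^{-1/2}\in V((1),(0))$ and $x_2\in H((0),(1,0))$.

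It remains to exchange the middle two factors, with $(x,y)=(x_1,y_2)$. Their product is the term $y^{1/2}\by\,[1]_x$ of $\omega^\dn_-\ov{\beta^\dn}$. In the barred form of (iv) this is the column $x,\bx,y$, which switches to $y,x,\bx$. The two lower boxes have weight $y\cdot\by$, so they select the term $\by_2$ of $X_1+Y_2$. The staircase therefore has diagonal $y_1^{1/2},y_2^{1/2}$ and entry $\ov2'$ in box $(1,2)$. The pattern passes through $\emptyset,(0),(1,0)$ and has weight $x_2$.

\section{The $so(2n)$ bijection}\label{bijD}

\subsection{Main Result}

\begin{Theorem}\label{thm2}
There is an explicit weight preserving bijection ${\cal OT}^\mu_D\cong{\cal PD}_D\times{\cal GT}^\lambda_D$.
\end{Theorem}

\begin{Proof}
Write one level as $K=K_++\sigma\ov{K_+}$. By condition (D), $K_+$ consists of the elements of $K^\up$ in which column $0$ holds only $\by$s above the corner. The switch in Lemma~\ref{key}(i) moves no $\by$. It therefore gives $K_+\cong VH[x^u\by^{\,h}]$, and so $K\cong VH$ by (\ref{fg}). For the second relation of (\ref{comm}) we examine the $(\alpha,\lambda)$ entry in four cases.

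{\em Case 1: neither $\alpha$ nor $\lambda$ is null.} Then $h=0$, and $fg=x^u+\sigma\bx^{\,u}=\beta^\up+\sigma\ov{\beta^\up}$ in both $VH$ and $HV$. Apply (i) and (iii).

{\em Case 2: only $\lambda$ is null.} In $VH$ we have $u=h=0$, so $VH=(1+\sigma)VH[\beta^\up]$. In $HV$ the parts $\eta_1,\ldots,\eta_{k-1}$ are positive, and the two values $\eta_k=1,0$ give the same $\cH$ and $\cV$. Summing over these two values, $fg$ gives
\[
(x+\sigma\bx)(1+\sigma)+(1+\sigma)(\by+\sigma y)=(1+\sigma)(X+Y),
\]
while $\beta^\up$ gives $x+(Y+\bx)$. Hence $HV\cong(1+\sigma)HV[\beta^\up]$, and (i) and (iii) apply.

In the other two cases $\alpha$ is null, and for the moment we put $\sigma=1$.

{\em Case 3: only $\alpha$ is null.} In $HV$ we have $u=h=0$, so $HV=HV[\beta^\up]$. In $VH$ the parts $\nu_1,\ldots,\nu_{k-2}$ are positive, and the two values $\nu_{k-1}=1,0$ give the same $\cV$ and $\cH$. Summing over them, both $fg$ and $\beta^\up$ give $X+Y$. Hence $VH\cong VH[\beta^\up]$, and (i) and (iii) apply again.

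{\em Case 4: both are null.} Delete the last parts of $\alpha$, of $\lambda$ and of the intermediate partition, and let $u,h$ refer to the shortened partitions. The deleted intermediate part $e$ is $0$ or $1$. The deletion leaves $\cV$ unchanged and removes a factor $[u-e+1]_x$ from $\cH$. In both $VH$ and $HV$, the product $fg$ is $y^{h+1}+\by^{\,h+1}$ for $e=0$ and $2$ for $e=1$. Thus $VH$ and $HV$ are the sets $VH[\beta]$ and $HV[\beta]$ of the shortened partitions, where
\begin{equation}
\beta=(y^{h+1}+\by^{\,h+1})[u+1]_x+2[u]_x=\by\,\beta^\dn+y\,\ov{\beta^\dn}.
\label{case4}
\end{equation}
The copy of $[u]_x$ that carried $\sigma$ is assigned to the barred term. Apply (ii) and (iv).

We can now move each $V(y_j)$ to the left as in Theorem~\ref{thm1}. It remains to restore $\sigma$ in Cases 3 and 4. When one of them is used, the factors $H$ further to the left form a pattern ending at the null partition $\alpha$. The step leading to the first null partition of this pattern has $f=1+\sigma$. If the exchange alters the power of $\sigma$, replace the element chosen from this $f$ by the other one. This is reversible and preserves the total weight.
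\end{Proof}

\subsection{Example}

Let $n=2$ and $\lambda=(0,0)$. Box $(1,2)$ holds either a copy of the first diagonal entry or the least letter of level $2$. The eight tableaux give
\[
P^D_{(2,1)}=(x_1+\sigma\bx_1)(1+\sigma)+(1+\sigma)(\by_2+\sigma y_2)=(X_1+Y_2)(1+\sigma).
\]
Here the bijection is the matching of Case 2.

\subsection{Corollaries}\label{cor}

\begin{Proof}[Proof of Proposition~\ref{main}]
Theorems~\ref{thm1} and~\ref{thm2} give (\ref{maineq}) with $\chi^G_\lambda$ replaced by the generating function of ${\cal GT}^\lambda_G$, which is independent of $\y$. To identify it, put $y_k^{1/2}={\rm i}\,x_k^{1/2}$. Then $c=\iota\,c_0$, where $\iota=1$ for $so(2n)$ and $\iota={\rm i}$ otherwise. By (\ref{weyl}) it suffices to show that $P^G_\mu$ becomes $\iota^n\det(\psi_{\mu_i}(x_j))$. We use induction on $n$.

Each layer is a union of connected ribbons, and the primes in a ribbon are forced except in its lower left box. Call the ribbon {\em free} unless that box lies on the diagonal or is forced to be primed by (D). A free ribbon contributes a factor $x+y$ or $\bx+\by$, and these now vanish.

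Let $m$ be the shape filled by the levels below $n$. Unless $G=D$ and $m$ has a part $1$, level $n$ must be a single ribbon starting on the diagonal. If it has $p$ boxes, it inserts the part $p$ into $m$, and it has $\#\{i:m_i<p\}$ primes. By (\ref{omega}), its total weight is $\iota\,(-1)^{\#\{i:m_i<p\}}\psi_p(x_n)$.

Suppose that $G=D$ and $m$ has a part $1$. Then $P^D_m$ is a multiple of $1+\sigma$, so we may put $\sigma=1$ in level $n$. The first layer is one ribbon with a primed first box, and it replaces the part $1$ by some $p>1$. The second layer inserts a part $q$. The two orientations together give
\[
(-1)^{\#\{i:m_i<p\}+\#\{i:1<m_i<q\}+[p<q]}\,\big(x_n^{p-q}+x_n^{q-p}\big),
\]
where $[p<q]$ is $1$ if $p<q$ and $0$ otherwise. For $q>1$ the terms $(p,q)$ and $(q,p)$ cancel. For $q=1$ we obtain the same weight as in the previous paragraph.

In all cases the resulting recursion is the expansion of the determinant along its last column.
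\end{Proof}

An {\em unprimed oriented tableau} $S$ is obtained from an oriented tableau by erasing the primes, keeping the orientations and the diagonal monomials. For $so(2n)$ we require an even number of negative orientations for the highest weight $\Lambda$, and an odd number for $\Lambda^*$. Let $b(S)$ be the number of free ribbons. Put
\begin{equation}
y_k=x_k/t,\qquad x_k=z_{n+1-k},
\label{spec}
\end{equation}
and let $N$ be the number of positive roots. Restore the forced primes of $S$, and prime the lower left box of each free unbarred ribbon. The weight of the resulting tableau, with $\sigma$ omitted, is a monomial. We write it as $t^{a(S)-N/2}\z^{\wgt(S)}$, which defines $a(S)$ and $\wgt(S)$.

\medskip
\begin{Proof}[Proof of Proposition~\ref{tok}]
Under (\ref{spec}),
\[
X_i+Y_j=t^{-1}x_j(1+tx_i\bx_j)(1+t\bx_i\bx_j),\qquad y_j^{1/2}+y_j^{-1/2}=t^{-1/2}x_j^{1/2}(1+t\bx_j).
\]
Hence $t^{N/2}P^G_\mu$ is $Z_{\Lambda+\rho}$ for $so(2n+1)$, and $Z_{\Lambda+\rho}+\sigma Z_{\Lambda^*+\rho}$ for $so(2n)$. Changing our choice in a free ribbon multiplies the weight by $t$. This proves (\ref{Tok}). Since nothing cancels, each $a(S)$ is a non-negative integer.

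Let $m$, $\kappa$ and $\ell$ be the row lengths before level $k$, after its first layer, and after its second. Put $v=\min(\ell_k,m_{k-1})$. As in (H), the numbers $\kappa_1,\ldots,\kappa_{k-1}$ select a monomial from each factor of $\cH(m,\ell)$; we invert these monomials if $\epsilon_k=-$. The rest of the weight of the level, at $t=1$, is
\[
\omega^\up_{\epsilon_k}x^{\epsilon_k(v-1)}\qquad\hbox{or}\qquad\omega^\dn_{\epsilon_k}x^{\epsilon_k(v+1-2\kappa_k)}\quad(1\le\kappa_k\le v).
\]

For $G=B$ these monomials are those of $(x^{1/2}+x^{-1/2})[v]_x$, and for $G=D^s$ they are those of $x^{v-1/2}+\sigma\bx^{\,v-1/2}$, each occurring once. Subtracting $1$ from every row length therefore embeds the tableaux in the patterns of family $B^s$, respectively $D^s$, and highest weight $\Lambda+\rho$.

For $G=B^s$ the monomials are those of $[v+1]_x+[v]_x$, with $x^{v-1}$ occurring twice. So the row lengths themselves give a pattern of family $B$. For $G=D$ we subtract $1$ and obtain a pattern of family $D$. The two orientations are then identified when $m_{k-1}=1$, and the power of $\sigma$ is restored as in Theorem~\ref{thm2}. In these two cases each level loses at most one binary choice.
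\end{Proof}

For $G=B^s$, no formula that is valid level by level can assign to each pattern at most one term $t^a(1+t)^b$. Indeed, the coefficient of $x^0$ in $K((0),(1,0))$ is a power of $t$ times $(1+t)(1+t+t^2)$. On the other hand, $x^0$ occurs only once in the corresponding set $H((1),(3,1))=[3]_x(x+1+\bx)$ of family $B$.

The identity also admits factorial parameters. Let $\phi_p(z)=(z+a_1)\cdots(z+a_{p-1})$. Define $\chi^G_\lambda(\x|{\bf a})$ by (\ref{weyl}), with $\psi_p(x)$ replaced by $x^s\phi_p(x)+\tau\bx^{\,s}\phi_p(\bx)$. For $G=C$ and $G=B$ these are the factorial characters of~\cite{HK16}.

\begin{Corollary}
In each box $(i,j)$ with $i<j$, add $a_{j-i}$ to the weight of an unprimed entry and subtract it from the weight of a primed entry. Then (\ref{maineq}) holds with $\chi^G_\lambda(\x|{\bf a})$ in place of $\chi^G_\lambda(\x)$.
\end{Corollary}

\begin{Proof}
Fix the orientations and the diagonal, and regard the rows as non-intersecting lattice paths, as in~\cite{HK16}. Consider a layer whose unprimed and primed letters have weights $\xi$ and $\zeta$. It takes a single row from length $q$ to length $p>q$ with weight $(\xi+\zeta)(\xi+a_{q+1})\cdots(\xi+a_{p-1})$, and leaves it unchanged with weight $1$. These weights form the matrix, in the basis $\phi_p$, of the operator
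\[
\phi(z)\ \longmapsto\ \phi(z)+(\xi+\zeta)\,\frac{\phi(z)-\phi(\xi)}{z-\xi}.
\]
Condition (D) forces a row of length $1$ to receive a primed letter in each first layer. This subtracts $\phi(\xi)$ from the operator. A row that begins in a given layer reaches length $p$ there with weight $\phi_p(\xi)$.

By the Lindstr\"om--Gessel--Viennot lemma, the tableau sum is a combination of determinants $\det\big(\Gamma_k(\phi_{\mu_j})\big)$, in which neither the coefficients nor the linear functionals $\Gamma_k$ depend on ${\bf a}$. Both sides of the identity are thus values at $(\phi_{\mu_1},\ldots,\phi_{\mu_n})$ of alternating multilinear forms independent of ${\bf a}$. By Proposition~\ref{main} these forms agree on monomials, so they are equal.
\end{Proof}

\section{Connection to Alternating Sign Matrices}\label{asm}

Let $\mu^{(i)}$ be the shape filled by the first $i$ layers, for $0\le i\le2n$. Let row $i$ of a $2n\times\mu_1$ matrix $A$ be the indicator vector of the parts of $\mu^{(i)}$ minus that of the parts of $\mu^{(i-1)}$. This is the correspondence with U-turn $\mu$-alternating sign matrices described in~\cite[Section 5]{HK07}, and it does not involve the orientations. A row has sum $1$ exactly when its layer meets the diagonal.

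The compass point statistics $NE_i$, $SE_i$ and $NS_i$ count the off-diagonal boxes of layer $i$ that have a box of the same layer immediately to the left, immediately below, or in neither position. Put $W_i(\xi,\zeta)=\xi^{NE_i}\zeta^{SE_i}(\xi+\zeta)^{NS_i}$. Summing over primes and orientations in Proposition~\ref{main} gives the following.

\begin{Corollary}
The right hand side of (\ref{maineq}) equals
\[
\sum_A\ \prod_{k=1}^n\ \sum_{\epsilon=\pm1}\omega_{k,\epsilon}(A)\,W_{2k-1}(x_k^{-\epsilon},y_k^{-\epsilon})\,W_{2k}(x_k^{\epsilon},y_k^{\epsilon}).
\]
Here $A$ ranges over the U-turn $\mu$-alternating sign matrices, and $\omega_{k,\epsilon}(A)$ is $\omega^\dn_\epsilon(x_k,y_k)$ or $\omega^\up_\epsilon(x_k,y_k)$ according as row $2k-1$ or row $2k$ has sum $1$. For $G=D$ the first column must have partial sum $0$ after every odd row, and each $-1$ in that column contributes $\zeta$ in place of $\xi+\zeta$.
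\end{Corollary}

For $G=B$ and $\lambda=0$, adjoining a zero top row turns the contributing matrices into the right halves of the vertically symmetric alternating sign matrices of order $2n+1$. In every case the U-turns join consecutive rows. Brubaker and Schultz~\cite{BS} asked for such non-nested models outside type $C$.

\section{Connection to Littelmann Patterns}\label{litt}

\subsection{Main Result}

We restate the definitions of~\cite{L,CG} one row at a time. The simple roots of $so(2n)$ are $\gamma_j=e_j-e_{j+1}$ for $j<n$, and $\gamma_n=e_{n-1}+e_n$. The first row of a Littelmann pattern for a dominant weight $\ell$ consists of integers
\[
a_1\ge\cdots\ge a_{n-2}\ge\{a_{n-1},b_{n-1}\}\ge b_{n-2}\ge\cdots\ge b_1\ge0,
\]
in which the two middle entries are not compared. With $b_0=0$ and $j\le n-2$, the upper bounds are
\[
\begin{array}{ll}
b_j\le\ell_j-\ell_{j+1}+b_{j-1},&a_j\le\ell_j-\ell_{j+1}+b_{j-1}-2b_j+a_{j+1}+b_{j+1},\\[2pt]
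a_{n-1}\le\ell_{n-1}-\ell_n+b_{n-2},\qquad&b_{n-1}\le\ell_{n-1}+\ell_n+b_{n-2}.
\end{array}
\]
An entry is {\em critical} if it attains its bound. Write
\[
\ell-\sum_{j\le n-2}(a_j+b_j)\gamma_j-a_{n-1}\gamma_{n-1}-b_{n-1}\gamma_n=(e,m_1,\ldots,m_{n-1}).
\]
The row has weight $z_1^e$, and the remaining rows form a pattern for $m$ in the variables $z_2,\ldots,z_n$. For $n=1$ the empty pattern has weight $z_1^{\ell_1}$.

Join equal neighbours in each row. A connected component containing $a_j$ and $b_j$ for some $j\le n-2$ is a {\em multiple leaner}. It is {\em symmetric}, of length $l=n-k$, if its ends are $a_k$ and $b_k$. Give an entry the value $\pi=t$ if it is critical and $\pi=1+t$ otherwise; in~\cite{CG}, $t=-1/p$. The value of a component is as follows.
\begin{itemize}
\item A component of zeros has value $1$. (This is implicit in~\cite{CG}.) The remaining rules concern non-zero components.
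\item A component that is not a multiple leaner has the value of its rightmost entry, with $a_{n-1}$ preferred if there are two.
\item A non-symmetric multiple leaner has the value of the end of its shorter leg.
\item A symmetric multiple leaner has value $(1+t)(1-(-t)^l)$ if $b_k$ is not critical, and $t\,\pi(b_{k+1})(-t)^{l-1}$ if it is.
\end{itemize}
The value of a pattern is the product of the values of its components.

Chinta and Gunnells call a pattern {\em strict} if no critical entry is $0$ and no critical entry is joined to a right neighbour, the second condition being waived inside multiple leaners. In degree one they conjecture that the strict patterns for $\ell=\Lambda+\rho$, counted with their values and weights, sum to $Z_\ell$. We call a pattern {\em fully strict} if it satisfies the same two conditions with the waiver confined to the left end of a symmetric multiple leaner. Proposition~\ref{cg} then takes the following form.

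\begin{Theorem}
For every strictly dominant $\ell$, the fully strict patterns sum to $Z_\ell$. For $\ell=(5,4,3,1,0)$, the sum over strict patterns differs from $Z_\ell$ as a polynomial in $t$.
\end{Theorem}

\begin{Proof}
Use (\ref{spec}) and write $x=z_1$. Removing the top level of our tableaux gives $Z_\ell=\sum_mR(m,\ell)Z_m$, summed over strictly dominant weights $m$ of $so(2n-2)$. If $m$ is not strictly dominant, the first row of any pattern for $m$ has a critical $b_j$ or middle entry that is $0$ or equals its right neighbour. Such a pattern is not fully strict. By induction it therefore suffices to show that the fully strict rows leading from $\ell$ to a strictly dominant $m$ sum to $R(m,\ell)$.

{\em Step 1: the coefficient $R$.} Put $L_j=|\ell_j|$, $M_j=|m_j|$, $M_0=\infty$ and $u_k=\min(L_k,M_{k-1})$. Call $k$ a {\em tie} if $L_k=M_{k-1}$. Let $w(a;b,c)$ be $1$ if $a=b\ne c$, $t$ if $a=c\ne b$, $0$ if $a=b=c$, and $1+t$ otherwise. Define
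\begin{equation}
S_k=\sum_\kappa x^{\,2\sum_{j<k}\kappa_j-\sum_{j\le k}L_j-\sum_{j<k}M_j}\prod_{j<k}w(\kappa_j;L_j,L_{j+1})\,w(M_j;\kappa_{j+1},\kappa_j).
\label{S}
\end{equation}
Here $\kappa_j$ runs in unit steps from $\max(L_{j+1},M_j)$ to $u_j$ for $j<k$, and $\kappa_k=-\infty$.

Choose $s$ so that the numbers $L_j-s+1$ $(j\le k)$ and $M_j-s+1$ $(j<k)$ are positive integers. Take these as the row lengths after and before a level, and $\kappa_j-s+1$ as the row lengths between its layers. Summing over primes row by row gives $S_k=t^{k-1}\bx^{\,s}\ov{K^\up}$. Put $\widetilde S_k=t^{k-1}x^sK^\up$, which likewise does not depend on $s$. If $s$ is small enough that no null partition occurs, Lemma~\ref{key}(i) becomes
\[
S_k=t^{k-1}\sum_\nu C_\nu\,\bx^{\,\min(L_k,\nu_{k-1})},\qquad
\widetilde S_k=t^{k-1}\sum_\nu C_\nu\,x^{\min(L_k,\nu_{k-1})}.
\]
In these coordinates $\nu$ is strictly decreasing, with $\nu_j-M_j\in\{0,\pm1\}$. The coefficient $C_\nu$ is $\prod_{j<k}[\min(L_j,\nu_{j-1})-\max(L_{j+1},\nu_j)]_x$, times $[h+1]_y$ for each maximal run of $h$ consecutive values $\nu_j=M_j$. We claim that
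\begin{align}
\widetilde S_k&=x^{2u_k}S_k&&\hbox{if $k$ is not a tie},\label{notie}\\
\widetilde S_k+t\widetilde S_{k-1}&=x^{2u_k}(S_k+tS_{k-1})&&\hbox{if $k$ is a tie}.\label{tie}
\end{align}
If $M_{k-1}>L_k$, the minimum in the exponent is always $L_k$. If $M_{k-1}<L_k$, non-zero terms have $\nu_{k-2}>L_k$, and the three values of $\nu_{k-1}$ contribute $x^{\pm u_k}(X+Y)$ times a common factor. This proves (\ref{notie}). At a tie $v=u_k$, only $\nu_{k-1}=v-1$ contributes to $\widetilde S_k-x^{2v}S_k$. With $u'=\min(L_{k-1},\nu_{k-2})\ge v$, it supplies the factor $(x^{v-1}-x^{v+1})[u'-v]_x=x^{2v-u'}-x^{u'}$. This proves (\ref{tie}).

If $m_{n-1}\ne0$, the top level has a single orientation. It gives $R=\widetilde S_n$ when $\ell_nm_{n-1}>0$ and $R=S_n$ when $\ell_nm_{n-1}<0$. If exactly one of $\ell_n$ and $m_{n-1}$ vanishes, then $R=\widetilde S_n=S_n$, by (\ref{notie}) and Case 3 of Theorem~\ref{thm2}.

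If both vanish, shorten the partitions as in Case 4. The set $K^\up$ then corresponds to the function $([h+2]_y+\bx[h+1]_y)[u+1]_x+[u]_x$. For $uh=0$ this exceeds (\ref{case4}) by $\bx\,\ov{\beta^\up}$. Hence $R=\widetilde S_n-tS_{n-1}$. Using (\ref{tie}), whenever $\ell_n=m_{n-1}$ we obtain
\begin{equation}
R=x^{2v}S_n+\theta\,t\,x^{2v}S_{n-1}-t\widetilde S_{n-1},
\label{R}
\end{equation}
where $v=L_n$, and $\theta$ is $1$ if $v>0$ and $0$ if $v=0$.

{\em Step 2: the rows.} Put $\kappa_j=\ell_j+b_{j-1}-b_j$ for $j\le n-2$, and $\kappa_{n-1}=\ell_{n-1}+b_{n-2}-\min(a_{n-1},b_{n-1})$. For $j\le n-2$:
\begin{itemize}
\item $b_j$ exceeds $b_{j-1}$ by $\ell_j-\kappa_j$, and falls short of its bound by $\kappa_j-\ell_{j+1}$;
\item $a_j$ exceeds its largest right neighbour by $m_j-\kappa_{j+1}$, and falls short of its bound by $\kappa_j-m_j$.
\end{itemize}
The middle entries satisfy $a_{n-1}-b_{n-1}=m_{n-1}-\ell_n$, and the smaller one exceeds $b_{n-2}$ by $\ell_{n-1}-\kappa_{n-1}$. They fall short of their bounds by $\kappa_{n-1}-\max(\ell_n,m_{n-1})$ and $\kappa_{n-1}-\max(-\ell_n,-m_{n-1})$. So the rows leading to $m$ are indexed by the same $\kappa$ as $S_n$. The exponent $e$ is the one in (\ref{S}), increased by $2u_n$ if $\ell_nm_{n-1}>0$.

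Define the {\em provisional value} of a row to be $0$ if a critical entry is $0$ or is joined to a right neighbour. Otherwise evaluate every non-zero component at its rightmost entry. By the description above, $a_j$ and $b_j$ contribute the $j$th factor of (\ref{S}) for $j\le n-2$.

If $\ell_n\ne m_{n-1}$, the middle entries differ and there is no multiple leaner. The middle entries then contribute the factor $j=n-1$ of (\ref{S}). The rows therefore sum to $x^{2u_n}S_n$ if $\ell_nm_{n-1}>0$, and to $S_n$ otherwise. By (\ref{notie}) this is $R$.

{\em Step 3: the case $\ell_n=m_{n-1}$.} Let $E_k$ be the sum (\ref{S}) taken with $\kappa_k=u_k$, multiplied by $x^{2u_k}w(u_k;L_k,-\infty)$. When $k+1$ is a tie, put
\[
A_k=S_k\sum_{L_{k+1}\le\kappa<u_k}x^{2\kappa}.
\]
The provisional contribution of the middle entries differs from the factor $j=n-1$ of (\ref{S}) in two places. At $\kappa_{n-1}=u_{n-1}$ it lacks one factor $1+t$. At $\kappa_{n-1}=v>0$ it is $t(1+t)$ instead of $t^2$. The provisional values therefore sum to
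\[
x^{2v}S_n+\theta\,t\,x^{2v}S_{n-1}-tE_{n-1}.
\]

A non-symmetric multiple leaner in a fully strict row has its provisional value. This is clear if its right leg is the shorter. If its left leg is the shorter, the left end is not critical. Nor is the right end $b_k$: otherwise $\kappa_k=\ell_{k+1}=\kappa_{k+1}$, so that $a_k$ would be critical and joined to its right neighbour.

A non-zero symmetric multiple leaner with ends $a_k,b_k$ occurs exactly when $k+1,\ldots,n$ are ties, $\kappa_j=L_j$ for $k<j<n$, and $\kappa_k<u_k$. Its interior entries are not critical. Its ends are both critical if $\kappa_k=L_{k+1}$, and neither is critical otherwise. In both cases its value minus its provisional value is $-(1+t)(-t)^{n-k}$. Hence the fully strict rows sum to the right hand side of (\ref{R}) with $\widetilde S_{n-1}$ replaced by $F_{n-1}$, where
\[
F_k=E_k-(1+t)\sum_j(-t)^{k-j}A_j ,
\]
summed over those $j<k$ for which $j+1,\ldots,k$ are all ties.

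It remains to prove that $F_k=\widetilde S_k$. If $k$ is not a tie, then $F_k=E_k=x^{2u_k}S_k$ directly from (\ref{S}), and (\ref{notie}) applies. If $k$ is a tie, separate the two extreme values of $\kappa_{k-1}$ from the others. This gives
\[
E_k=E_{k-1}+(1+t)\big(A_{k-1}-x^{2u_k}S_{k-1}\big),\qquad
x^{2u_k}S_k=(1+t)E_k+t^2x^{2u_k}S_{k-1}.
\]
Consequently
\[
F_k+tF_{k-1}=E_k+tE_{k-1}+t(1+t)A_{k-1}=x^{2u_k}(S_k+tS_{k-1}).
\]
Comparison with (\ref{tie}) completes the induction, and proves the first assertion.

{\em Step 4: the counterexample.} For $\ell=(5,4,3,1,0)$ take the first row
\[
(a_1,a_2,a_3,a_4,b_4,b_3,b_2,b_1)=(2,2,2,2,2,2,1,1),
\]
which leads to $m=(4,2,1,0)$, and let all other rows be zero. The critical entries are $a_1$ and $b_1$. The $2$s form a non-symmetric multiple leaner whose shorter leg ends at $b_3$. So the pattern is strict but not fully strict, and its value is $t(1+t)$.

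The value of any pattern is either $t^a(1+O(t))$ or $O(t^2)$. Hence the strict patterns of this weight that are not fully strict have a positive sum for small $t>0$. By the first assertion, this sum is the error in the corresponding coefficient of the conjectured formula.
\end{Proof}

\end{document}
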